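# A Short Disproof of the Shamai-Laroia Conjecture at Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the intersymbol interference (ISI) channel with Gaussian noise and i.i.d. inputs, followed by an MMSE decision-feedback equalizer. Carmon and Shamai showed that the Shamai-Laroia expression, conjectured to be a lower bound on the resulting mutual information, exceeds it at low SNR. Their proof rests on a fourth-order expansion of mutual information. We give a self-contained proof that needs no such expansion. The data processing inequality bounds the gap by a linear functional of the interference law, and Taylor's formula gives its sign. The proof uses six finite moments for inputs with zero skewness and nonzero excess kurtosis, and four for skewed inputs. Counterexamples show that neither number can be lowered.

## I. Introduction and preliminaries

Consider the real ISI channel

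$$y_k=\sum_{i=0}^{L-1}h_ix_{k-i}+n_k .$$

The inputs $x_k$ are i.i.d. with zero mean and power $P_x$. The noise samples $n_k$ are i.i.d. $\mathcal N(0,N_0)$ and independent of the inputs. We assume that ISI is present, so that $L\ge2$ and $h_0h_{L-1}\neq0$, and we normalize $\sum_ih_i^2=1$. Write $\rho=P_x/N_0$ for the SNR and $r_k=\sum_lh_lh_{l+k}$ for the channel autocorrelation. Logarithms are natural.

Let $w\in\ell^2(\mathbb Z)$ be a filter with $\sum_lw_lh_l=1$. Once the past inputs are cancelled, its output $\sum_lw_ly_l$ becomes

$$x_0+\sum_{k\ge1}\alpha_kx_k+m,\qquad \alpha_k=\sum_lw_lh_{l-k},\qquad m\sim\mathcal N(0,N_0\|w\|_2^2).$$

The unbiased MMSE decision-feedback equalizer (MMSE-DFE) uses the filter $\hat w$ that minimizes $P_x\sum_{k\ge1}\alpha_k^2+Em^2$. Denote its residual taps and noise by $\hat\alpha_k$ and $\hat m$, and let

$$I_{\rm MMSE}=I\Big(x_0\,;\,x_0+\sum_{k\ge1}\hat\alpha_kx_k+\hat m\Big),\qquad I_{\rm SL}=I\Big(x_0\,;\,x_0+\sum_{k\ge1}\hat\alpha_kg_k+\hat m\Big),$$

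where the $g_k$ are i.i.d. $\mathcal N(0,P_x)$ and independent of everything else. The first quantity is a lower bound on the information rate of the channel, and the second is much easier to compute. The Shamai-Laroia conjecture (SLC) [1] asserts that $I_{\rm MMSE}\ge I_{\rm SL}$.

Abbe and Zheng [2] used Hermite perturbations of a Gaussian input to refute a stronger conjecture, in which the residual taps are arbitrary. The SLC itself was refuted by Carmon, Shamai and Weissman [3] and by Carmon and Shamai [4, Theorem 1]. They show that $I_{\rm MMSE}<I_{\rm SL}$ at low SNR in two cases: on every channel if the input has zero skewness and nonzero excess kurtosis, and on some channels if the input is skewed.

The proof in [4] splits the gap into four Gaussian-channel mutual informations. It substitutes into each the fourth-order expansion of Guo, Wu, Shamai and Verdú [5], and tracks the cancellations. Closed-form expressions for the equalizer complete the argument. Related expansions of relative entropy appear in [6] and [7].

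Our aim is to prove this theorem without computing the asymptotics of any entropy. We treat the true interference as a *mismatched model* for the Gaussian interference. This bounds the gap from below by a difference $E\Phi(\tilde V)-E\Phi(V)$ for a single function $\Phi$, and only one derivative of $\Phi$ contributes to leading order. All we need about the equalizer is that it tends to the matched filter:

$$\sum_{k\ge1}|\hat\alpha_k-r_k|=O(\rho),\qquad E\hat m^2=N_0\,(1+O(\rho))\qquad(\rho\to0).\tag{1}$$

The short proof of (1) is in the Appendix.

The individual tools are known. Lemma 1 below is the auxiliary-channel lower bound of [8]. The link between log-density derivatives and conditional cumulants can be found in [9], and comparing expectations by matching moments goes back to Lindeberg. The leading constants in the two cases above are those of [4], which also gives a two-sided expansion of the gap. We prove the one-sided bound that the theorem requires.

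The statement in [4] carries no explicit moment hypothesis. We show that it is false without one, and we prove it under the weakest possible moment assumptions.

Section II contains the proof. Section III shows that the moment assumptions are sharp, and is not used in the proof. Section IV concludes.

## II. Low SNR analysis

Write $c_j(\xi)$ for the $j$-th cumulant of a random variable $\xi$, and let $\bar x=x_0/\sqrt{P_x}$. The skewness and excess kurtosis of the input are $s_x=c_3(\bar x)$ and $\kappa_x=c_4(\bar x)$.

**Theorem 1.** *Let $q\ge3$. Suppose that $E|x_0|^{2q-2}<\infty$ and that $c_j(\bar x)=0$ for $3\le j<q$. Then, as $\rho\to0$,*

$$I_{\rm SL}-I_{\rm MMSE}\ \ge\ \frac{c_q(\bar x)^2}{q!}\Big(\sum_{k\ge1}r_k^q\Big)\rho^q+o(\rho^q).\tag{2}$$

*In particular, $I_{\rm MMSE}<I_{\rm SL}$ for all sufficiently small $P_x/N_0$ in each of the following cases:*

*(a) $s_x=0$, $\kappa_x\ne0$ and $Ex_0^6<\infty$, on every ISI channel;*

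*(b) $s_x\ne0$ and $Ex_0^4<\infty$, on every channel with $\sum_{k\ge1}r_k^3>0$, such as $h=(1,1)/\sqrt2$.*

Case (a) is (2) with $q=4$, since $r_{L-1}=h_0h_{L-1}\neq0$. Case (b) is (2) with $q=3$.

Subsections A and B prove (2) for bounded inputs, which include all finite constellations. Subsection C removes the boundedness assumption.

### A. A linear lower bound

Let $\mathsf h$ denote differential entropy and $\phi$ the standard Gaussian density. If $S$ has zero mean and finite variance, Jensen's inequality gives

$$E\phi(y-S)=\phi(y)\,Ee^{yS-S^2/2}\ \ge\ \phi(y)\,e^{-ES^2/2}.\tag{3}$$

Hence the log-densities below grow at most quadratically, and their expectations are finite.

**Lemma 1.** *Let $X,V,V',N$ be independent, with zero means and finite variances, and let $N\sim\mathcal N(0,1)$. Let $\ell_0$ and $\ell_1$ be the log-densities of $X+V+N$ and $V+N$, and set*

$$\Phi(v)=E\big[\ell_1(v+N)-\ell_0(X+v+N)\big].$$

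*Then $I(X;X+V'+N)\ge E\Phi(V')$, with equality if $V'$ has the law of $V$.*

*Proof.* Since $I(X;X+V'+N)=\mathsf h(X+V'+N)-\mathsf h(V'+N)$, the difference between the two sides is

$$D(V'+N\,\|\,V+N)-D(X+V'+N\,\|\,X+V+N).$$

This is nonnegative by data processing, and it vanishes when the laws agree. ∎

### B. Proof of Theorem 1 for bounded inputs

Scale so that $P_x=1$, and put

$$t=(E\hat m^2)^{-1/2},\qquad N=t\hat m,\qquad U=\sum_{k\ge1}\hat\alpha_kx_k,\qquad X=tx_0,\qquad V=tU.$$

Let $\tilde V\sim\mathcal N(0,EV^2)$ be independent of these. By (1), $t^2\sim\rho$ and $U\to\sum_{k\ge1}r_kx_k$ in $L^{2q-2}$. We have $I_{\rm MMSE}=I(X;X+V+N)$ and $I_{\rm SL}=I(X;X+\tilde V+N)$, so Lemma 1 gives

$$I_{\rm SL}-I_{\rm MMSE}\ \ge\ E\Phi(\tilde V)-E\Phi(V).$$

Write $\Phi=T+\mathcal R$, where $T$ is the Taylor polynomial of degree $q$ at $0$. The variables $V$ and $\tilde V$ have the same cumulants of order below $q$, and hence the same moments of those orders. Their $q$-th moments differ by $c_q(V)=t^qc_q(x_0)\sum_{k\ge1}\hat\alpha_k^q$. Therefore

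$$I_{\rm SL}-I_{\rm MMSE}\ \ge\ -\frac{\Phi^{(q)}(0)}{q!}\,t^qc_q(x_0)\sum_{k\ge1}\hat\alpha_k^q+E\mathcal R(\tilde V)-E\mathcal R(V).$$

Since $\sum_{k\ge1}\hat\alpha_k^q\to\sum_{k\ge1}r_k^q$, it suffices to show that

$$\Phi^{(q)}(0)=-t^q\big(c_q(x_0)+o(1)\big),\qquad E\mathcal R(\tilde V)-E\mathcal R(V)\ge-o(t^{2q}).\tag{4}$$

Let $\xi_0=x_0+U$ and $\xi_1=U$. Let $K_{i,j}(y)$ be the $j$-th cumulant of $\xi_i$ given $t\xi_i+N=y$. The identity in (3) reads

$$\ell_i(y)=\log\phi(y)+\log Ee^{yt\xi_i-t^2\xi_i^2/2}.$$

The last term is a log-partition function in $y$, so its $j$-th derivative is $t^jK_{i,j}(y)$. The terms $\log\phi$ contribute only the constant $t^2/2$ to $\Phi$. Thus, for $j\ge1$,

$$\Phi^{(j)}(v)=t^j\,E\big[K_{1,j}(v+N)-K_{0,j}(X+v+N)\big].\tag{5}$$

The conditional moments of $\xi_i$ are $E[\xi_i^j\phi(y-t\xi_i)]/E\phi(y-t\xi_i)$. As $\phi$ is positive and Lipschitz, it follows that for $j\le q$,

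$$K_{i,j}(y)-c_j(\xi_i)\to0\quad\text{locally uniformly in }y.\tag{6}$$

Now suppose that the input is bounded. By (1), $\xi_0$ and $\xi_1$ are bounded uniformly in $t$, and hence so is each $K_{i,j}$. This justifies the differentiation in (5).

Cumulants add over independent summands, so $c_q(\xi_0)-c_q(\xi_1)=c_q(x_0)$. The first part of (4) then follows from (5) and (6) by bounded convergence. Equation (5) also gives $|\Phi^{(q+1)}|\le Ct^{q+1}$, so $|\mathcal R(v)|\le Ct^{q+1}|v|^{q+1}$. Both remainder terms in (4) are therefore $O(t^{2q+2})$. ∎

### C. Unbounded inputs

Boundedness was used only in the last two paragraphs. We now verify (4) assuming only $E|x_0|^{2q-2}<\infty$.

*The derivatives.* Let $Z_0=X+N$ and $Z_1=N$, so that $Z_i+V=t\xi_i+N$. By (3), for small $t$ the density of $Z_i$ is at most twice that of $Z_i+V$. A cumulant of order $j$ is bounded by a constant times the $j$-th absolute moment. For $j\le q$, the conditional Jensen inequality therefore gives

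$$E|K_{i,j}(Z_i)|^{4/3}\le C\,E\Big(E\big[|\xi_i|^j\,\big|\,t\xi_i+N\big]^{4/3}\Big)\le C\,E|\xi_i|^{4j/3}=O(1),$$

because $4q/3\le2q-2$.

Put $\Delta=K_{i,j}-c_j(\xi_i)$. Then $\Delta(Z_i)$ is bounded in $L^{4/3}$ and tends to zero in probability by (6), so it tends to zero in $L^{5/4}$. Shifting the mean of $N$ and applying Hölder's inequality,

$$E|\Delta(Z_i+v)|=E\big[|\Delta(Z_i)|\,e^{vN-v^2/2}\big]\le\|\Delta(Z_i)\|_{5/4}\,e^{2v^2}.$$

This bound justifies (5) for $j\le q$, by Fubini's theorem. It also shows that, uniformly in $v$,

$$\big|\Phi^{(j)}(v)+t^jc_j(x_0)\big|\le o(t^j)\,e^{2v^2},\qquad1\le j\le q.\tag{7}$$

The first part of (4) follows. Moreover $|\mathcal R(v)|\le o(t^q)|v|^qe^{2v^2}$, so $E|\mathcal R(\tilde V)|$ and $E[|\mathcal R(V)|;|V|\le1]$ are both $o(t^{2q})$.

*The event $|V|>1$.* Here we only need an upper bound on $\mathcal R$. Note that $\ell_1''=-1+t^2K_{1,2}\ge-1$. If $X'$ is an independent copy of $X$, Jensen's inequality gives, for every $y$,

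$$E\ell_0(X+y)\ge E\ell_1(y+X-X')\ge\ell_1(y)-\tfrac12E(X-X')^2=\ell_1(y)-t^2 .$$

Hence $\Phi\le t^2$ everywhere. By (3) and Gibbs' inequality,

$$\Phi(0)\ge-\mathsf h(N)-\tfrac12EV^2+\mathsf h(X+N)\ge-\tfrac12EV^2,$$

so $\Phi(0)=O(t^2)$. By (7), $\Phi^{(j)}=O(t^2)$ on $[-1,1]$ for $2\le j\le q$. The inequalities $\Phi(\pm1)\le t^2$ then force $\Phi'(0)=O(t^2)$.

All coefficients of $T$ are thus $O(t^2)$, and $\mathcal R(v)\le t^2+|T(v)|\le Ct^2|v|^{2q-2}$ for $|v|>1$. Since $U$ converges in $L^{2q-2}$,

$$E[\mathcal R(V);|V|>1]\le Ct^{2q}\,E\big[|U|^{2q-2};|U|>1/t\big]=o(t^{2q}).$$

This proves (4), and with it Theorem 1. ∎

## III. Counterexamples with fewer moments

Rare, very large input values can be detected and removed by the receiver, whereas $I_{\rm SL}$ counts their power as Gaussian noise. With too few moments, this effect outweighs (2).

**Theorem 2.** *Let $q\in\{3,4\}$ and $q\le p<2q-2$. There is a zero-mean input with $E|x_0|^p<\infty$ such that, on every ISI channel, $I_{\rm MMSE}>I_{\rm SL}$ along a sequence of SNRs tending to zero. It has $s_x\neq0$ if $q=3$, and it has $s_x=0$ and $\kappa_x\ne0$ if $q=4$.*

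*Proof.* Let $z$ be a binary variable with zero mean and unit variance, skewed if $q=3$ and symmetric if $q=4$. Fix $\delta\in(0,1)$ with $p(1+\delta)<2q-2$. For a sequence $\tau_j\downarrow0$, set

$$R_j=\tau_j^{-1-\delta},\qquad\epsilon_j=\tau_j^{2q-2+\delta},\qquad x=z+\sum_jR_jb^{(j)}.$$

The summands are independent, and $b^{(j)}$ equals $\pm1$ with probability $\epsilon_j/2$ each and is otherwise zero.

Since $\epsilon_jR_j^p$ is a positive power of $\tau_j$, we can let $\tau_j$ decrease so fast that three conditions hold:

- $\|x-z\|_p$ is small enough for $x$ to have the stated skewness and kurtosis properties;
- $|z+\sum_{i<j}R_ib^{(i)}|\le\log(1/\tau_j)$ for every $j$;
- $\|\sum_{i>j}R_ib^{(i)}\|_2\le\tau_j^{2q}$ for every $j$.

Fix a channel, take $N_0=\tau_j^{-2}$ and let $j\to\infty$. We drop the index $j$ and write $M=\log(1/\tau)$. Define $t$, $N$ and $U$ as in Section II-B, without rescaling the input. By (1), $t\sim\tau$ and $\sum_{k\ge1}|\hat\alpha_k-r_k|=O(\tau^2)$.

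*Discarding the later summands.* Let $N$ be independent of a pair $(S,S')$ with finite second moments, and let $\ell$ be the log-density of $S+N$. We have $\ell''\ge-1$ and $\ell'(S+N)=-E[N\mid S+N]$. Gibbs' inequality then gives an estimate of the type in [10]:

$$\mathsf h(S'+N)-\mathsf h(S+N)\le E[\ell(S+N)-\ell(S'+N)]\le\|S'-S\|_2+\tfrac12\|S'-S\|_2^2 .$$

Keeping $t$ and $\hat\alpha$ fixed, we may therefore delete the summands with $i>j$ while changing $I_{\rm MMSE}$ and $I_{\rm SL}$ by $O(\tau^{2q})$. The inputs are now $x_k=u_k+Rb_k$, with $|u_k|\le M$.

*Upper bound on $I_{\rm SL}$.* Let $I_u(\gamma)=I(u_0;\sqrt\gamma\,u_0+N)$. The chain rule gives

$$I_{\rm SL}\le H(b_0)+I_u(\gamma),\qquad\gamma=\frac{t^2}{1+t^2EU^2}.\tag{8}$$

*Lower bound on $I_{\rm MMSE}$.* Write the equalizer output as

$$Y=tR\Big(b_0+\sum_{k\ge1}r_kb_k\Big)+Y',\qquad Y'=t(u_0+U')+N,$$

where

$$U'=\sum_{k\ge1}\big(\hat\alpha_ku_k+R(\hat\alpha_k-r_k)b_k\big),\qquad|U'|=O(M).$$

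Let $B=(b_0,\sum_{k\ge1}r_kb_k)$. Outside an event of probability $O(\epsilon^2)$, at most one of $b_0,\dots,b_{L-1}$ is nonzero. In that case $b_0+\sum_{k\ge1}r_kb_k$ lies in the finite set $\{0,\pm1,\pm r_1,\dots,\pm r_{L-1}\}$. Its value then determines $B$, because $|r_k|<1$ for $k\ge1$.

Since $tR\sim\tau^{-\delta}$ and $M/R\to0$, rounding $Y/(tR)$ to this set recovers $B$ with error probability $O(\epsilon^2)$. Fano's inequality gives $H(B\mid Y)=o(\tau^{2q})$. The pair $(b_0,Y')$ is a function of $(Y,B)$, so

$$I_{\rm MMSE}\ge I(u_0,b_0;Y,B)-H(B\mid Y)\ge H(b_0)+I(u_0;Y')-o(\tau^{2q}).\tag{9}$$

Apply Lemma 1 with $X=tu_0$, $V'=tU'$, and $V$ Gaussian with the variance of $V'$. Now $\ell_1$ is quadratic, and $\ell_0$ is the log-density of $tu_0$ plus Gaussian noise of variance at least one. As in (5), $|\Phi^{(q)}|\le C(tM)^q$. The moments of $V$ and $V'$ agree below order $q$, so Taylor's formula yields

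$$I(u_0;Y')\ge I_u(\gamma')-O\big((\tau M)^{2q}\big),\qquad\gamma'=\frac{t^2}{1+t^2EU'^2}.\tag{10}$$

*Comparison.* We have $EU^2-EU'^2\sim\epsilon R^2\sum_{k\ge1}r_k^2$, and hence $\gamma'-\gamma\sim\tau^{2q-\delta}\sum_{k\ge1}r_k^2$.

By the I-MMSE relation [11], the derivative $I_u'(s)$ is half the MMSE of estimating $u_0$ from $\sqrt s\,u_0+N$. Revealing every summand of $u_0$ except $z$ shows that this MMSE is at least that of $z$, which tends to $1$ as $s\to0$. So $I_u'\ge1/4$ near zero, uniformly in $j$. Combining (8)–(10),

$$I_{\rm MMSE}-I_{\rm SL}\ge\tfrac14(\gamma'-\gamma)-O\big((\tau M)^{2q}\big),$$

which is positive for all large $j$. ∎

## IV. Conclusion

The low-SNR failure of the SLC follows from the data processing inequality, Taylor's formula and the additivity of cumulants. The same argument handles the first nonzero cumulant of any order $q\ge3$. For a symmetric non-Gaussian input with all moments finite, such a cumulant exists and has even order. Thus every symmetric constellation violates the SLC at low SNR on every ISI channel, including those with $\kappa_x=0$, which [4, Theorem 1] does not cover. By Theorem 2, the moment exponents in cases (a) and (b) of Theorem 1 cannot be reduced.

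## Appendix: The MMSE-DFE at low SNR

We prove (1). Define the positive semidefinite operator $A$ by

$$(Aw)_l=\sum_{k\ge1}h_{l-k}\sum_iw_ih_{i-k},$$

so that $\langle w,Aw\rangle=\sum_{k\ge1}\alpha_k^2$. The filter $\hat w$ minimizes $\langle w,(\mathrm{Id}+\rho A)w\rangle$ subject to $\langle w,h\rangle=1$. It is therefore proportional to $(\mathrm{Id}+\rho A)^{-1}h$.

The norm of $A$ is at most $\|h\|_1^2$ on both $\ell^1$ and $\ell^2$. The Neumann series and the normalization $\langle h,h\rangle=1$ then give $\|\hat w-h\|_1=O(\rho)$. The linear map $w\mapsto(\alpha_k)_{k\ge1}$ is bounded on $\ell^1$ and sends $h$ to $(r_k)_{k\ge1}$. Together with $E\hat m^2=N_0\|\hat w\|_2^2$, this proves (1). ∎

## References

[1] S. Shamai and R. Laroia, "The intersymbol interference channel: Lower bounds on capacity and channel precoding loss," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[2] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

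[3] Y. Carmon, S. Shamai and T. Weissman, "Disproof of the Shamai-Laroia conjecture," *Proc. 27th IEEE Convention of Electrical and Electronics Engineers in Israel*, 2012.

[4] Y. Carmon and S. Shamai, "Lower bounds and approximations for the information rate of the ISI channel," arXiv:1401.1480, 2014.

[5] D. Guo, Y. Wu, S. Shamai and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] H.-B. Chen and J. Niles-Weed, "Asymptotics of smoothed Wasserstein distances," arXiv:2005.00738, 2020.

[7] O. Rioul, W. Cheng and S. Guilley, "Cumulant expansion of mutual information for quantifying leakage of a protected secret," arXiv:2102.02468, 2021.

[8] D. M. Arnold, H.-A. Loeliger, P. O. Vontobel, A. Kavčić and W. Zeng, "Simulation-based computation of information rates for channels with memory," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

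[9] A. Dytso, H. V. Poor and S. Shamai, "A general derivative identity for the conditional mean estimator in Gaussian noise and some applications," arXiv:2104.01883, 2021.

[10] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[11] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
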